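\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\phib}{\overline{\Phi}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pf}[1]{\medskip\noindent{\sf Proof of #1.}}
\let\hat\widehat

\begin{document}

\begin{center}
{\Large\bf Learning Hypothesis Weights Under Unknown Correlation}\\[8pt]
{\sf Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
Well chosen p-value weights give more power than the Bonferroni method. We show that the weights can be learned from the very statistics being tested, with familywise error at most $\alpha$ in finite samples, when the $m$ statistics are jointly Normal with an arbitrary, unknown correlation matrix. Given any polynomially long list of candidate weight vectors, our method asymptotically attains the average power of the best one. This requires the number of alternatives to exceed either the top eigenvalue of the correlation matrix or the largest weight, by a factor that is $m^{o(1)}$. The requirement cannot be relaxed by any power of $m$, even if the correlation is known. The result fails if only the marginals are Normal.
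\end{quote}

\section{Introduction}

A weighted Bonferroni procedure tests hypothesis $j$ at level $\alpha w_j/m$. When the weights are fixed in advance and average to one, the familywise error is at most $\alpha$ under any dependence. The best weights depend on the unknown means, so one would like to estimate them. The obstacle is that a cluster of correlated nulls can rise together and look like a cluster of true effects. An estimator will then put weight exactly where the noise is largest.

Weighted procedures go back to Spj{\o}tvoll (1972) and Holm (1979); see also Genovese, Roeder and Wasserman (2006). Our starting point is Wasserman and Roeder (2006), hereafter WR. They derive the optimal weights for Normal statistics, show that power is insensitive to errors in the weights, and ask how the weights can be estimated. Like Rubin, Dudoit and van der Laan (2006), they estimate them from a subsample of the subjects. Roeder and Wasserman (2009) later found that the gain from splitting does not repay the data spent on it.

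Subsequent methods avoid this split, but each gives something up. Roeder, Devlin and Wasserman (2007) and Zhou, Zhang and Chen (2021) control the familywise error asymptotically. The optimality theory of Durand (2019), for false discovery rates, is asymptotic and assumes weak dependence. Duan, Ramdas and Wasserman (2020) obtain finite sample control for independent null p-values. The cross-weighting method of Ignatiadis and Huber (2021) needs a known division of the hypotheses into independent folds. Fithian and Lei (2022) use knowledge of the dependence structure, and Oh (2026) uses additional data to learn weights and to certify the dependence. The weights of Westfall, Kropf and Finos (2004) are valid under any covariance, but each is computed from the raw data for its own hypothesis, so they do not learn which kinds of hypotheses tend to be false.

We assume only that the statistics are jointly Normal with unit variances, and we use only one vector of statistics. Let $s$ be the number of alternatives and let $\lambda$ be the largest eigenvalue of the correlation matrix. Neither is known. Our contributions are as follows.
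(i) We construct estimated weights that control the familywise error for all means and all correlation matrices.
(ii) We show that they asymptotically match the power of every weight vector $w$ in a large prespecified class for which
\begin{equation}\label{eq:law}
s \geq b_m\,\min\Bigl\{\lambda,\ \max_j w_j\Bigr\},
\end{equation}
where $b_m=m^{o(1)}$ is explicit.
(iii) We show that (\ref{eq:law}) is sharp up to a factor $m^{o(1)}$, against all procedures, weighted or not.
(iv) We show that joint Normality cannot be dropped.
To our knowledge, no earlier method achieves (i) while attaining the power of oracle weights.

An example is a genome scan in which marker $j$ has a vector of annotations $X_j$. The investigator believes that a good weight is an increasing function of some linear score in $X_j$, but knows neither the function nor the score. Our results allow both to be learned from the association statistics themselves. No model of linkage disequilibrium is needed for validity. Dependence enters only the power guarantee, through $\lambda$.

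The method rests on one observation. If Gaussian noise alone pushed some items past a threshold, then lowering the threshold a little would typically admit many more. When it does not, the selected items lie mostly in a small nonrandom set. The closest earlier approach is the locally simultaneous inference of Zrnic and Fithian (2024), who also trap a selection inside a nonrandom set. They use a simultaneous confidence region, which under unknown correlation has radius about $\sqrt{2\log m}$, as large as the Bonferroni cutoff itself. Our radius comes from the Gaussian isoperimetric inequality and does not involve the number of items screened. The link between unpredictable maxima and numerous near-maxima is familiar from Chatterjee (2014) and Ding, Eldan and Zhai (2015). We also borrow error splitting from Berger and Boos (1994), testing for stability from Dwork and Lei (2009), multiplicative updates from Littlestone and Warmuth (1994), and voting over subsamples from Nissim, Raskhodnikova and Smith (2007) and Hanneke et al.\ (2022).

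\section{Weighted Multiple Testing}

We observe $T\sim N(\theta,\Sigma)$, where $\theta=(\xi_1,\ldots,\xi_m)$ and $\Sigma$ is a correlation matrix, possibly singular. Hypothesis $j$ is null if $\xi_j\le 0$. Let $S=\{j:\xi_j>0\}$ and $s=|S|$, and let $\lambda\ge1$ be the largest eigenvalue of $\Sigma$. Throughout, $m\ge 8$, and $0<\alpha\le 1/2$ and $0<\epsilon\le 1/4$ are fixed. Write $\phib=1-\Phi$ and $z_p=\phib^{-1}(p)$, with $z_0=\infty$ and $z_p=-\infty$ for $p\ge1$. Inequalities between vectors, the minimum $\wedge$, and addition of a scalar act coordinatewise.

For $x\in\mathbb{R}^m$ and a nonnegative vector $a$ with mean $\overline a$, let
$$
\cR_x(a)=\{j:\ x_j\ge z_{\alpha a_j/m}\}.
$$
A {\em weight vector} is a nonnegative $w$ with $\overline w\le 1$. The weighted Bonferroni procedure rejects $\cR_T(w)$. Its familywise error is the probability that this set contains a null.

Call a nonnegative vector $v=v(T)$ {\em $\delta$-dominated} if, for every $(\theta,\Sigma)$, there is a nonrandom weight vector $v^\circ$ with $\P(v\le v^\circ)\ge 1-\delta$. The vector $v^\circ$ may depend on $(\theta,\Sigma)$ and is never computed. All our procedures have the following form.

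\begin{lemma}\label{lem:combine}
Let $v^1,\ldots,v^Q$ be $(\epsilon\alpha/Q)$-dominated and set
\begin{equation}\label{eq:what}
\hat w=1-2\epsilon+\frac{\epsilon}{Q}\sum_{q=1}^Q v^q .
\end{equation}
For every $(\theta,\Sigma)$, with probability at least $1-\alpha$, we have $\xi_j>T_j-z_{\alpha\hat w_j/m}$ for all $j$. In particular, $\cR_T(\hat w)$ has familywise error at most $\alpha$.
\end{lemma}

\noindent{\sf Proof.}
Replacing each $v^q$ in (\ref{eq:what}) by its dominating vector gives a nonrandom $w^\circ$ with mean at most $1-\epsilon$, and $\P(\hat w\le w^\circ)\ge1-\epsilon\alpha$. So the probability that some bound fails is at most
$$
\epsilon\alpha+\sum_j\P\bigl(T_j-\xi_j\ge z_{\alpha w_j^\circ/m}\bigr)\le\epsilon\alpha+(1-\epsilon)\alpha=\alpha .
$$
If a null is rejected, then its bound fails. $\blacksquare$

\medskip
Thus the learned weights also give simultaneous confidence bounds. The remaining proofs are collected in the appendix.

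A {\em screen} is a measurable map $\cF$ from $\mathbb{R}^m$ to the subsets of a finite set, such that $x\le x'$ implies $\cF(x)\subset\cF(x')$. The next lemma is our source of dominated vectors.

\begin{lemma}\label{lem:local}
Let $\cF$ be a screen, and let $N>0$, $r>0$ and $0<\tau<1$. For every $(\theta,\Sigma)$ there is a nonrandom set $D$ with $|D|\le N/\tau$ such that
\begin{align}
\E\Bigl[\,|\cF(T)\setminus D|\ I\bigl(|\cF(T+2r)|\le N\bigr)\Bigr]&\le \frac N\tau\,\phib(r+z_\tau),\label{eq:loc1}\\
\E\,|D\setminus\cF(T+2r)|&\le\frac N\tau\,\phib(r-z_\tau).\label{eq:loc2}
\end{align}
\end{lemma}

Neither bound involves $m$ or $\Sigma$, and the event in (\ref{eq:loc1}) can be checked from the data. The lemma and its proof are unchanged if each $T_j$ is replaced by $|T_j|$, so our validity results carry over to two-sided tests.

\medskip\noindent{\bf Example.}
Take $\alpha=.05$ and $10^6$ hypotheses in 1000 groups of 1000. Select a group if at least 100 of its statistics reach $4.3$, provided that no other group has 100 statistics reaching $1.54$. Apply (\ref{eq:loc1}) with $N=1$, $\tau=.05$ and $r=1.38$. Except with probability $.025$, a selected group is one of 20 nonrandom groups. We may therefore test its members at level $.025/20000$, and the familywise error is at most $.05$ for every $\Sigma$. If $\Sigma=I$ and one group holds 200 alternatives of mean $4.6$, binomial tail bounds show that it is selected with probability above $.97$. On average we then find more than 42\% of the alternatives, against 23\% for Bonferroni. These thresholds were chosen to suit the configuration. The procedures below need no such knowledge.

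\section{Power and Optimality}

\subsection{Power}

For $s\ge 1$, the {\em average power} of fixed or estimated weights $w$ is
$$
\Pi(w)=\frac1s\,\E\,|\cR_T(w)\cap S| .
$$
For fixed $w$ this equals $s^{-1}\sum_{j\in S}\phib(z_{\alpha w_j/m}-\xi_j)$. It is the criterion of WR, divided by the fraction of alternatives so that it lies on a scale from 0 to 1. We use the same symbol for procedures that are not based on weights. In the spirit of the robustness results of WR, weights need only be learned to within a large factor.

\begin{lemma}\label{lem:robust}
If $w$ is a nonrandom weight vector, $\Lambda\ge1$ and $s\ge2$, then
$$
\Pi(w)-\Pi(w/\Lambda)\le \frac1{\sqrt s}+\frac{\log\Lambda}{2z_{\alpha/\sqrt s}} .
$$
\end{lemma}

\subsection{Optimality and Its Limits}

Let $\cW$ be a list of $K$ weight vectors, chosen without looking at $T$. It may be built from covariates or earlier studies and need have no structure. The following is our main result.

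\begin{theorem}\label{thm:main}
Fix $0<\gamma<1/16$ and let $b_m=\exp\{(\log m)^{1-\gamma}\}$. Suppose that $\log K\le(\log m)^{3/2-8\gamma}$. There are weights $\hat w\ge 1-2\epsilon$, computed from $T$ and $\cW$ without knowledge of $\theta$ or $\Sigma$, with the following properties.
\begin{enumerate}
\item For every $\theta$ and $\Sigma$, the familywise error of $\cR_T(\hat w)$ is at most $\alpha$.
\item If $s\ge b_m\lambda$, then
$$\Pi(\hat w)\ge\max_{w\in\cW}\Pi(w)-C(\log m)^{-\gamma}.$$
\item If $s\ge b_m$, then for every $\Sigma$,
$$\Pi(\hat w)\ge\max_{w\in\cW}\Pi\bigl(w\wedge(s/b_m)\bigr)-C(\log m)^{-\gamma}.$$
\end{enumerate}
The constant $C$ depends only on $\alpha$, $\epsilon$ and $\gamma$.
\end{theorem}

Parts 2 and 3 together give (\ref{eq:law}) for weights of mean one. Nothing is assumed about the sizes of the effects, and no candidate need be correct. Since $\hat w\ge1-2\epsilon$, we always reject at least what Bonferroni rejects at level $(1-2\epsilon)\alpha$.

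\medskip\noindent{\bf Remark.}
The theorem also covers infinite classes. Given a ranking of the hypotheses, let $w^*_j=m/(h_m\,{\rm rank}_j)$, where $h_m=\sum_{i\le m}1/i$. A weight vector that is nonincreasing along the ranking satisfies $w_j\le m/{\rm rank}_j=h_mw^*_j$. By Lemma \ref{lem:robust}, the factor $h_m$ is absorbed in the error term. So, given $K$ rankings, parts 2 and 3 hold with the maximum taken over all weight vectors that are nonincreasing along one of them. For covariates $X_j\in\mathbb{R}^d$, the ranking by a linear score $\omega'X_j$ is determined by the signs of the numbers $\omega'(X_i-X_j)$, and there are at most $m^{2d}$ sign patterns. Hence we match all weights $w_j=F(\omega'X_j)$, with $\omega$ unknown and $F$ an unknown nondecreasing function, whenever $2d\le(\log m)^{1/2-8\gamma}$.

\medskip
To see that (\ref{eq:law}) is the right condition, consider the {\em one-group model}. The hypotheses fall into known groups of common size $n=m^{\nu+o(1)}$. There are $s=m^{\beta+o(1)}$ alternatives, all in one unknown group and all with mean $\mu=\sqrt{2t\log m}$. The other means are zero, and $\lambda\le m^\kappa$. Here $0<\beta<\nu<1$, $\kappa\ge0$ and $t>0$ are fixed. Bonferroni succeeds when $t>1$. An oracle who knows the group uses weight $m/n$ and succeeds when $t>\nu$.

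\begin{theorem}\label{thm:sharp}
In the one-group model with $\beta\neq\kappa$, let
$$
t_*=\begin{cases}\nu&\text{if }\beta>\kappa,\\ \max\{\nu,\,1-\beta\}&\text{if }\beta<\kappa.\end{cases}
$$
\begin{enumerate}
\item Let $\cW$ consist of the vectors that put weight $m/n$ on one group. If $t>t_*$, the weights of Theorem \ref{thm:main} satisfy $\Pi(\hat w)\to1$ uniformly over the model.
\item If $t<t_*$, there is a $\Sigma$ in the model with the following property. Any procedure whose familywise error is at most $\alpha$ for this $\Sigma$ and all $\theta$ has $\Pi\le\alpha+o(1)$ at some $\theta$ in the model.
\end{enumerate}
\end{theorem}

So the oracle's boundary is attainable if $\beta>\min\{\kappa,1-\nu\}$ and not if $\beta<\min\{\kappa,1-\nu\}$. This is (\ref{eq:law}) on the scale of exponents. In both cases our procedure attains the best possible boundary, without knowing $\beta$, $\kappa$ or $\Sigma$.

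Fixed weights need only Normal marginals. Estimated weights need more.

\begin{theorem}\label{thm:copula}
Suppose that $\sqrt t+\sqrt\beta<1$. Consider any procedure whose probability of making a rejection is at most $\alpha$ under every joint law with $N(0,1)$ marginals. Even when $\Sigma=I$, it has $\Pi\le\alpha+o(1)$ at some $\theta$ in the one-group model.
\end{theorem}

For instance, let $\nu=1/4$, $\beta=1/16$, $t=1/2$ and $\Sigma=I$. A procedure that is valid under all Gaussian dependence can have power tending to 1. A procedure that is valid under all dependence has worst case power at most $\alpha+o(1)$.

\section{Choosing Weights for Groups}

Before treating general lists, we give a simple procedure for an arbitrary partition of the hypotheses into groups $A$. It competes with all weight vectors that are constant on groups, a class that can be far too large for Theorem \ref{thm:main}.

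Let $\cN$ be the set of powers of two in $[1,4m]$. For $\sigma\in\cN$, let $\cF_\sigma(x)$ be the set of groups $A$ in which at least $\sigma$ indices have $x_j\ge z_{\alpha/|A|}$. Put $Q=|\cN|^2$ and $r_N=z_{\epsilon\alpha/(2NQ)}$. For $\sigma,N\in\cN$ and $j\in A$, let
$$
v^{\sigma,N}_j=\frac{m}{2N|A|}\ I\Bigl(A\in\cF_\sigma(T),\ \ |\cF_\sigma(T+2r_N)|\le N\Bigr).
$$
Combine these $Q$ vectors by (\ref{eq:what}).

\begin{theorem}\label{thm:groups}
This procedure has familywise error at most $\alpha$ for every $(\theta,\Sigma)$. There is a constant $C=C(\alpha,\epsilon)$ such that, if the alternatives lie in at most $M$ groups and
$$
\frac sM\ \ge\ 8\lambda(\log m)^2+\exp\Bigl\{C\sqrt{\log m\,\log(M\log m)}\Bigr\},
$$
then every weight vector $w$ that is constant on groups satisfies
$$
\Pi(\hat w)\ge\Pi(w)-\frac{C\log\log m}{\sqrt{\log s}} .
$$
\end{theorem}

The procedure does not use $M$, and $M$ may be a small power of $m$.

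\section{Estimated Weights}\label{sec:est}

For a general list, the candidates overlap and many may fit almost equally well, so the choice among them need not be stable. We therefore apply Lemma \ref{lem:local} to a preliminary set of discoveries, and turn that set into weights by a rule that tolerates contamination. The tuning constants are integers $k,\Delta\ge1$ and reals $L>1$ and $H\ge1$. Define
\begin{gather*}
Q=2\Delta|\cN|,\qquad r=z_{\epsilon\alpha/(16QkH)},\qquad \rho=\exp\{2\Delta r(z_{\alpha/m}+1)\},\\
\eta=\frac{\log K+k\log2}{k\log L},\qquad b=8\rho kLH^{k+1}\log(3K),\qquad \Lambda=\frac{6QkLH^{k/\Delta}}{\epsilon}.
\end{gather*}

\subsection{From Discoveries to Weights}

Each sequence $J=(J_1,\ldots,J_k)$ of indices determines a weight vector $f^J$ as follows. Give every $w\in\cW$ mass 1. At step $i=1,\ldots,k$, let $f^{(i)}$ be the average of the candidates under the current masses, and then multiply by $L$ the mass of each $w$ with $w_{J_i}>Lf^{(i)}_{J_i}$. Set $f^J=k^{-1}\sum_if^{(i)}$.

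For a set $B$ of indices and $\sigma>0$, let $u_j(B,\sigma)$ be the largest $y\ge0$ such that at least $\sigma^k/2$ sequences $J\in B^k$ have $f^J_j\ge y$. Set it to 0 if there is no such $y$. This quantity is nondecreasing in $B$. When $\sigma=|B|$ it is a median of $f^J_j$.

\begin{lemma}\label{lem:vote}
\begin{enumerate}
\item If $|B|\ge\sigma$ and $w\in\cW$, then at most $2\eta|B|$ indices $j\in B$ have $u_j(B,\sigma)<w_j/(kL)$.
\item If $k\,|B\setminus D|\,|B|^{k-1}\le\sigma^k/4$, then $u(B,\sigma)\le4\sigma^{-k}\sum_{J\in D^k}f^J$.
\end{enumerate}
\end{lemma}

\subsection{Validity and Power}

For each $N\in\cN$, put $\sigma=N/H$ and define two screens:
\begin{align*}
\cF_{N,1}(x)&=\{j:\ x_j\ge z_{\alpha N/(bm)}\},\\
\cF_{N,2}(x)&=\bigcup_{w\in\cW}\Bigl\{j\in\cR_x(w):\ u_j\bigl(\cR_x(w),\sigma\bigr)\ge \frac{w_j}{kL}\Bigr\}.
\end{align*}
The first uses a common cutoff. The second keeps a discovery made by $w$ only if the discoveries of $w$ as a whole predict its weight. This stops stray nulls from entering along with a good candidate.

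For each of these screens $\cF$, let $B_i=\cF(T+2ir)$ for $i=0,\ldots,\Delta$. For $i<\Delta$ define
\begin{equation}\label{eq:prop}
v=\frac16\left(\frac{|B_i|}{|B_{i+1}|}\right)^{k}u\bigl(B_i,|B_i|\bigr)\qquad\text{if }\ \sigma\le|B_i|\ \text{ and }\ |B_{i+1}|\le N,
\end{equation}
and $v=0$ otherwise. This gives $Q$ vectors, which we combine by (\ref{eq:what}).

\begin{theorem}\label{thm:valid}
Each vector (\ref{eq:prop}) is $(\epsilon\alpha/Q)$-dominated. Hence $\cR_T(\hat w)$ has familywise error at most $\alpha$ for every $(\theta,\Sigma)$, every list and all tuning constants.
\end{theorem}

\begin{theorem}\label{thm:finite}
Suppose that $s\ge b$, and let $w\in\cW$. Put $w'=w$ if $s\ge b\lambda$, and $w'=w\wedge(s/b)$ otherwise. Then
$$
\Pi(\hat w)\ge\Pi(w'/\Lambda)-10\eta-9/H .
$$
\end{theorem}

Theorem \ref{thm:main} follows on taking, with $\ell=\log m$,
\begin{equation}\label{eq:tune}
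H=\ell,\qquad L=\exp(\ell^{1/2-2\gamma}),\qquad k=\lceil\ell^{1-5\gamma}\rceil,\qquad\Delta=\lceil\ell^{1/2-2\gamma}\rceil .
\end{equation}

\section{Discussion}

Weights can be estimated without a second sample, independent folds or a model for the correlation. Correlation limits how much can be learned, and the limit has a simple form: even under the worst correlation, $s$ alternatives justify weights as large as $s/m^{o(1)}$.

The results have limitations. Error control holds in finite samples, but the power bound in Theorem \ref{thm:main} converges slowly and we have not optimized the constants. The procedure of Section \ref{sec:est} enumerates $m^k$ sequences, so it establishes what is possible rather than giving a practical algorithm. The grouped procedure needs only counting. Our benchmark is the best weight vector in a class, not the oracle of WR that knows each individual mean. The bounds are additive, so they say little when even the best candidate finds a vanishing fraction of the alternatives. Finally, we do not know whether the restriction on $\log K$ is needed for lists without structure.

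\section{Appendix}

We use two published inequalities.

{\em Isoperimetry} (Borell 1975; Sudakov and Tsirelson 1978). Let $Z\sim N(0,I)$, and let $E$ and $F$ be Borel sets such that $F$ contains every point within Euclidean distance $r$ of a point of $E$. Then $\Phi^{-1}(\P(Z\in F))\ge\Phi^{-1}(\P(Z\in E))+r$.

{\em Gaussian H\"older inequality} (Chen, Dafnis and Paouris 2015, Theorem 1(i)). If $T$ is Normal with unit variances and covariance at most $\lambda I$, then $\E\prod_jg_j(T_j)\le\prod_j(\E\,g_j(T_j)^\lambda)^{1/\lambda}$ for nonnegative measurable $g_j$.

We also use the standard facts that the hazard $\phi/\phib$ is increasing and lies between $y$ and $y+1$ at each $y\ge0$.

\pf{Lemma \ref{lem:local}}
Write $T=\theta+\Sigma^{1/2}Z$. The rows of $\Sigma^{1/2}$ have unit length, so moving $Z$ a distance at most $r$ changes each $T_j$ by at most $r$. For each item $i$ define the following sets of values of $Z$:
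\begin{align*}
E_i&=\{i\in\cF(T),\ |\cF(T+2r)|\le N\},\\
F_i&=\{i\in\cF(T+r),\ |\cF(T+r)|\le N\},\\
G_i&=\{i\in\cF(T+2r)\}.
\end{align*}
Let $\|Z'-Z\|\le r$ and $T'=\theta+\Sigma^{1/2}Z'$. Then $T\le T'+r\le T+2r$ and $T+r\le T'+2r$. By monotonicity, $Z\in E_i$ implies $Z'\in F_i$, and $Z\in F_i$ implies $Z'\in G_i$.

Put $p_i=\P(F_i)$ and $D=\{i:p_i>\tau\}$. At most $N$ of the events $F_i$ occur at once, so $\sum_ip_i\le N$ and $|D|\le N/\tau$. Since $\Phi$ is log-concave, $\Phi(y-r)/\Phi(y)$ increases with $y$. So for $i\notin D$, isoperimetry gives
$$
\P(E_i)\le\Phi\bigl(\Phi^{-1}(p_i)-r\bigr)\le p_i\,\phib(r+z_\tau)/\tau .
$$
Summing proves (\ref{eq:loc1}). For $i\in D$, isoperimetry gives $\P(G_i)\ge\Phi(r-z_\tau)$, and summing proves (\ref{eq:loc2}). $\blacksquare$

\pf{Lemma \ref{lem:robust}}
At most $\sqrt s$ indices have $w_j>m/\sqrt s$, and they contribute at most $1/\sqrt s$. Indices with $w_j=0$ contribute nothing. For the rest, $p=\alpha w_j/m\le\alpha/\sqrt s$ and
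$$
\log\Lambda=\int_{z_p}^{z_{p/\Lambda}}\frac{\phi(y)}{\phib(y)}\,dy\ \ge\ z_{\alpha/\sqrt s}\,(z_{p/\Lambda}-z_p).
$$
The claim follows because $\phi\le1/2$. $\blacksquare$

\medskip
The next lemma counts the nulls that pass a lowered cutoff.

\begin{lemma}\label{lem:nulls}
Let $h\ge0$ and $\rho_h=\exp\{h(z_{\alpha/m}+1)\}$. Let $a\ge0$ be nonrandom, and let $V$ be the number of nulls in $\cR_{T+h}(a)$. Then $\E V\le\rho_h(\overline a+1)/2$. If $\overline a\le1$, then $\P(V\ge y)\le\exp\{(2\rho_h-y)/\lambda\}$ for all $y$.
\end{lemma}

\noindent{\sf Proof.}
For $\alpha/m\le p<1$, integrating the hazard over $[z_p-h,z_p]$ gives $\phib(z_p-h)\le\rho_hp$. Hence $\phib(z_p-h)\le\rho_h(p+\alpha/m)$ for all $p\ge0$. A null $j$ therefore lies in $\cR_{T+h}(a)$ with probability $q_j\le\rho_h\alpha(a_j+1)/m$. Summing and using $\alpha\le1/2$ gives the first claim. For the second, the Gaussian H\"older inequality gives
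$$
\E\,e^{V/\lambda}\le\prod_{j\notin S}\{1+(e-1)q_j\}^{1/\lambda}\le e^{2\E V/\lambda}\le e^{2\rho_h/\lambda},
$$
and we apply Markov's inequality. $\blacksquare$

\pf{Theorem \ref{thm:groups}}
Apply Lemma \ref{lem:local} to $\cF_\sigma$ with $\tau=1/2$ and radius $r_N$. This gives a nonrandom set $D$ of at most $2N$ groups. Put $v^\circ_j=m/(2N|A|)$ for $j\in A\in D$, and $v_j^\circ=0$ elsewhere. Then $v^\circ$ is a weight vector. By (\ref{eq:loc1}), $v^{\sigma,N}\le v^\circ$ except with probability $2N\phib(r_N)=\epsilon\alpha/Q$. Lemma \ref{lem:combine} now gives validity.

For power, let $\ell=\log m$, $\sigma_0=s/(M\ell)$ and $h=2z_{\epsilon\alpha/(16QM\ell)}$. Then $\log\rho_h=O(\sqrt{\ell\log(M\ell)})$, so for large $C$ the hypothesis gives $\sigma_0\ge8\lambda\ell+8\rho_h$. Consider the event that every group $A$ has fewer than $\sigma_0/4$ nulls with $T_j+h\ge z_{\alpha/|A|}$. By Lemma \ref{lem:nulls}, applied to the vector with weight $m/|A|$ on $A$, this event fails with probability at most $me^{-2\ell}=1/m$. Assume that it holds.

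Let $w_A$ be the value of $w$ on $A$, and let $d_A=|\cR_T(w)\cap S\cap A|$. Suppose that $d_A\ge\sigma_0$. Choose $\sigma,N\in\cN$ with $d_A/2<\sigma\le d_A$ and $2s/\sigma\le N<4s/\sigma$. Since $w_A\le m/|A|$, we have $A\in\cF_\sigma(T)$. Since $N<8M\ell$, we have $2r_N\le h$. Every group in $\cF_\sigma(T+2r_N)$ thus contains more than $\sigma/2$ alternatives, so there are at most $N$ such groups. Consequently, for $j\in A$,
$$
\hat w_j\ge\frac\epsilon Q\cdot\frac m{2N|A|}\ge\frac{\epsilon\,m\,d_A}{16Qs|A|}.
$$
This is at least $w_A/\Lambda_0$, where $\Lambda_0=16Q\ell/\epsilon$, unless $d_A<sw_A|A|/(\ell m)$.

The $d_A$ of the groups with $d_A<sw_A|A|/(\ell m)$ sum to at most $s/\ell$. So do those of the groups with $d_A<\sigma_0$, because at most $M$ of the $d_A$ are positive. Hence $\Pi(\hat w)\ge\Pi(w/\Lambda_0)-2/\ell-1/m$. Lemma \ref{lem:robust} completes the proof, since $\log\Lambda_0=O(\log\ell)$. $\blacksquare$

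\pf{Lemma \ref{lem:vote}}
Say that $w$ is promoted at step $i$ if its mass is multiplied at that step. By Markov's inequality, the promoted candidates carry at most a fraction $1/L$ of the mass, so each step at most doubles the total. A candidate promoted $d$ times therefore has $L^d\le K2^k$, that is, $d\le k\eta$.

Let $J_1,\ldots,J_k,J'$ be independent and uniform on $B$. As $f^{(i)}$ depends only on $J_1,\ldots,J_{i-1}$ and $f^J\ge f^{(i)}/k$,
$$
\P\Bigl(f^J_{J'}<\frac{w_{J'}}{kL}\Bigr)\le\P\bigl(w_{J'}>Lf^{(i)}_{J'}\bigr)=\P(w\text{ is promoted at step }i).
$$
Averaging over $i$ bounds the left side by $\eta$. If $u_j(B,\sigma)<w_j/(kL)$ and $|B|\ge\sigma$, then more than half of the sequences $J\in B^k$ have $f^J_j<w_j/(kL)$. This can happen for at most a fraction $2\eta$ of the $j\in B$, which proves part 1.

For part 2, suppose that $u_j(B,\sigma)>0$. At least $\sigma^k/2$ sequences in $B^k$ have $f_j^J\ge u_j(B,\sigma)$. At most $k|B\setminus D||B|^{k-1}\le\sigma^k/4$ of them lie outside $D^k$. So $\sum_{J\in D^k}f^J_j\ge u_j(B,\sigma)\sigma^k/4$. $\blacksquare$

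\pf{Theorem \ref{thm:valid}}
Apply Lemma \ref{lem:local} with $\tau=1/2$ to the screen $x\mapsto\cF(x+2ir)$. With the resulting set $D$, Markov's inequality gives
$$
\P\Bigl(|B_{i+1}|\le N,\ \ |B_i\setminus D|+|D\setminus B_{i+1}|>\frac\sigma{4k}\Bigr)\le\frac{4k}{\sigma}\cdot4N\phib(r)=\frac{\epsilon\alpha}Q .
$$
Let $v^\circ=|D|^{-k}\sum_{J\in D^k}f^J$, with $v^\circ=0$ if $D$ is empty. This is a nonrandom weight vector.

Suppose that the displayed event does not occur and that $v\ne0$, so that $\sigma\le|B_i|\le|B_{i+1}|\le N$. Then $|B_i\setminus D|\le|B_i|/(4k)$, so part 2 of Lemma \ref{lem:vote} applies with $|B_i|$ in the role of $\sigma$. Also $|D|\le(1+1/(4k))|B_{i+1}|$. Therefore
$$
v\le\frac46\,|B_{i+1}|^{-k}\sum_{J\in D^k}f^J\le\frac{4e^{1/4}}6\,v^\circ\le v^\circ .
$$
The second statement follows from Lemma \ref{lem:combine}. $\blacksquare$

\pf{Theorem \ref{thm:finite}}
We may assume that $\eta\le1/4$, since otherwise the bound is trivial. Choose $N\in\cN$ with $2s\le N<4s$, and let $\sigma=N/H$ and $h=2\Delta r$, so that $\rho_h=\rho$. We work with $\cF=\cF_{N,2}$ if $s\ge b\lambda$, and with $\cF=\cF_{N,1}$ otherwise.

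{\em Step 1: $\P(|B_\Delta|>N)\le1/H$.} It suffices to bound the probability that $B_\Delta=\cF(T+h)$ contains more than $s$ nulls. For the first screen, Lemma \ref{lem:nulls} and $s\ge b$ bound the expected number of nulls by
$$\rho(N/b+1)/2\le5\rho s/(2b)\le s/H,$$
and Markov's inequality applies.

For the second screen, let $y=N/(4kH^k)$. Then $y<s$ and, since $N\ge2b\lambda$,
$$
y\ge4\lambda\rho LH\log(3K)\ge2\rho+2\lambda H\log(3K).
$$
By Lemma \ref{lem:nulls}, each of the $K$ sets $B=\cR_{T+h}(\tilde w)$, $\tilde w\in\cW$, contains fewer than $y$ nulls, except on an event of probability at most $K(3K)^{-2H}\le1/(2H)$. Off that event, each such $B$ has $|B|\le N$ and
$$k|B\setminus S||B|^{k-1}\le kyN^{k-1}=\sigma^k/4 .$$
Part 2 of Lemma \ref{lem:vote} then gives
$$
u(B,\sigma)\le a:=4\sigma^{-k}\sum_{J\in S^k}f^J .
$$
The vector $a$ is nonrandom, and $\overline a\le4(s/\sigma)^k\le4H^k$. If $j$ enters $\cF(T+h)$ through $\tilde w$, then $\tilde w_j\le kLa_j$. Hence $\cF(T+h)\subset\cR_{T+h}(kLa)$. By Lemma \ref{lem:nulls}, the expected number of nulls in the last set is at most $\frac52\rho kLH^k\le s/(2H)$. So it has more than $s$ nulls with probability at most $1/(2H)$. Adding the two probabilities completes Step 1.

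{\em Step 2.} Let $U=\cR_T(w')\cap S$. We claim that, when $|B_\Delta|\le N$, at most $(10\eta+8/H)s$ indices $j\in U$ have $\hat w_j<w_j/\Lambda$. This is clear if $|U|<2\sigma$, because $2\sigma<8s/H$. So suppose that $|U|\ge2\sigma$.

For the first screen, $w'\le s/b\le N/b$, so $U\subset B_0$. For the second, $U\subset\cR_T(w)$, so $u(\cR_T(w),\sigma)\ge u(U,\sigma)$. Part 1 of Lemma \ref{lem:vote} then gives $|U\setminus B_0|\le2\eta|U|$. In both cases
$$|U\setminus B_0|\le2\eta s\qquad\text{and}\qquad|B_0|\ge|U|/2\ge\sigma .$$
The conditions in (\ref{eq:prop}) therefore hold for every $i<\Delta$. Since $|B_\Delta|/|B_0|\le H$, some $i$ has $|B_{i+1}|/|B_i|\le H^{1/\Delta}$. For this $i$, part 1 of Lemma \ref{lem:vote} shows that all but at most $2\eta|B_i|\le8\eta s$ indices $j\in B_i$ satisfy
$$
\hat w_j\ge\frac\epsilon Q\,v_j\ge\frac{\epsilon}{Q}\cdot\frac{H^{-k/\Delta}}{6}\cdot\frac{w_j}{kL}=\frac{w_j}\Lambda .
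$$
As $B_0\subset B_i$, the claim follows.

Finally, $\cR_T(w'/\Lambda)\cap S\subset U$, and each member of this set with $\hat w_j\ge w_j/\Lambda$ lies in $\cR_T(\hat w)$. Taking expectations and using Step 1 proves the theorem. $\blacksquare$

\pf{Theorem \ref{thm:main}}
Use the constants (\ref{eq:tune}). Part 1 is Theorem \ref{thm:valid}. We have $r=O(\sqrt{\log\ell})$ and $k/\Delta\le2\ell^{1/2-3\gamma}$, and hence
$$
\eta=O(\ell^{-\gamma}),\qquad\log\Lambda=O(\ell^{1/2-2\gamma}),\qquad\log b=O\bigl(\ell^{1-2\gamma}\sqrt{\log\ell}\bigr).
$$
The implied constants depend only on $\alpha$, $\epsilon$ and $\gamma$. Thus $b\le b_m$ for large $m$, and the remaining values of $m$ are covered by enlarging $C$.

When $s\ge b_m$, the quantile $z_{\alpha/\sqrt s}$ is at least a constant multiple of $\ell^{1/2-\gamma/2}$. So Lemma \ref{lem:robust} gives $\Pi(w')-\Pi(w'/\Lambda)=O(\ell^{-3\gamma/2})$. In Theorem \ref{thm:finite} we always have $w'\ge w\wedge(s/b_m)$, and $w'=w$ when $s\ge b_m\lambda$. Parts 2 and 3 follow. $\blacksquare$

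\pf{Theorem \ref{thm:sharp}}
For part 1, note that $K\le m$, so Theorem \ref{thm:main} applies. Let $w$ be the candidate for the correct group. If $\beta>\kappa$, then $s\ge b_m\lambda$ for large $m$, and the cutoff used by $w$ is $\sqrt{(2\nu+o(1))\log m}$. In general, the cutoff used by $w\wedge(s/b_m)$ is $\sqrt{(2\max\{\nu,1-\beta\}+o(1))\log m}$. When $t>t_*$, the mean $\mu$ exceeds the relevant cutoff by an amount tending to infinity. So $\Pi(\hat w)\to1$.

Part 2 uses a standard truncated likelihood ratio bound. Suppose that under $\P_0$ the variables $Y_1,\ldots,Y_M$ are independent $N(0,1)$ and independent of the rest of the data. Let $\P_i$ shift $Y_i$ by $\mu$. Let $\psi_i\in[0,1]$ be statistics such that the event $E=\{\max_i\psi_i>0\}$ has $\P_0(E)\le\alpha$. For $y>0$ put
$$
W=\frac1M\sum_ie^{\mu Y_i-\mu^2/2}I(Y_i\le\mu+y).
$$
Then $\E_0W\le1$ and ${\rm Var}_0W\le e^{\mu^2/2+\mu y}/M$. Hence
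\begin{equation}\label{eq:needle}
\frac1M\sum_i\E_i\psi_i\le\phib(y)+\E_0[W\,I(E)]\le\phib(y)+\alpha+\bigl(e^{\mu^2/2+\mu y}/M\bigr)^{1/2}.
\end{equation}
If $M=m^{t'+o(1)}$ with $t'>t$, the choice $y=\log\log m$ makes the right side $\alpha+o(1)$.

Suppose first that $t<\nu$. Take $\Sigma=I$ and draw $S$ uniformly from the subsets of size $s$ of the first group. The mean of $\Pi$ is the probability that a randomly chosen member of $S$ is rejected. Condition on the other $s-1$ members, and let $\P_0$ be the law in which only they are alternatives. The chosen member is uniform on the remaining $M=n-s+1=m^{\nu+o(1)}$ indices of the group, all of which are null under $\P_0$. Apply (\ref{eq:needle}) with $\psi_i$ the indicator that the $i$th of them is rejected.

The remaining case is $\beta<\kappa$ and $t<1-\beta$. Form $\lfloor n/s\rfloor$ disjoint blocks of size $s$ in each group. Let the noise be identical within each block and otherwise independent. Then $\lambda=s\le m^\kappa$ for large $m$, and there are $M=m^{1-\beta+o(1)}$ blocks. Let $\P_0$ have $\theta=0$, let $\P_i$ have block $i$ as its set of alternatives, and let $\psi_i$ be the fraction of block $i$ that is rejected. Then (\ref{eq:needle}) bounds the mean of $\Pi$ over $i$ by $\alpha+o(1)$. $\blacksquare$

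\pf{Theorem \ref{thm:copula}}
Let $\P_1$ be the law of $T$ when $\Sigma=I$, the group is chosen uniformly, and $S$ is a uniform subset of it of size $s$. Choose $\beta'>\beta$ with $\sqrt t+\sqrt{\beta'}<1$, and let $y=\sqrt{2\beta'\log m}$. Let $\P_2$ be $\P_1$ conditioned on the event that $T_j\le\mu+y$ for all $j\in S$. The total variation distance between the two laws is at most $s\phib(y)=o(1)$.

Under $\P_2$, each coordinate has density
$$
g(x)=\Bigl(1-\frac sm\Bigr)\phi(x)+\frac sm\,\frac{\phi(x-\mu)I(x\le\mu+y)}{\Phi(y)}\le(1+\delta)\phi(x),
$$
where
$$
\delta=\frac{s\,e^{\mu^2/2+\mu y}}{m\,\Phi(y)}=m^{\beta+t+2\sqrt{t\beta'}-1+o(1)}\to0 .
$$
Let $\P_3$ have independent coordinates with density $\{(1+\delta)\phi-g\}/\delta$. The mixture $(\P_2+\delta\P_3)/(1+\delta)$ has $N(0,1)$ marginals. So the probability of any rejection is at most $(1+\delta)\alpha$ under $\P_2$, and at most $\alpha+o(1)$ under $\P_1$. The latter probability bounds the mean of $\Pi$ over the choice of $S$. $\blacksquare$

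\section*{References}

\begingroup
\parindent=0em
\parskip=5pt
\everypar={\hangindent=1em\hangafter=1\noindent}

Berger, R.L. and Boos, D.D. (1994). P values maximized over a confidence set for the nuisance parameter. {\em Journal of the American Statistical Association}, {\bf 89}, 1012--1016.

Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. {\em Inventiones Mathematicae}, {\bf 30}, 207--216.

Chatterjee, S. (2014). {\em Superconcentration and Related Topics}. Springer.

Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. {\em Advances in Mathematics}, {\bf 280}, 643--689.

Ding, J., Eldan, R. and Zhai, A. (2015). On multiple peaks and moderate deviations for the supremum of a Gaussian field. {\em The Annals of Probability}, {\bf 43}, 3468--3493.

Duan, B., Ramdas, A. and Wasserman, L. (2020). Familywise error rate control by interactive unmasking. {\em International Conference on Machine Learning}.

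Durand, G. (2019). Adaptive p-value weighting with power optimality. {\em Electronic Journal of Statistics}, {\bf 13}, 3336--3385.

Dwork, C. and Lei, J. (2009). Differential privacy and robust statistics. {\em ACM Symposium on Theory of Computing}.

Fithian, W. and Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. {\em The Annals of Statistics}, {\bf 50}, 3091--3118.

Genovese, C.R., Roeder, K. and Wasserman, L. (2006). False discovery control with p-value weighting. {\em Biometrika}, {\bf 93}, 509--524.

Hanneke, S., Karbasi, A., Mahmoody, M., Mehalel, I. and Moran, S. (2022). On optimal learning under targeted data poisoning. {\em Advances in Neural Information Processing Systems}.

Holm, S. (1979). A simple sequentially rejective multiple test procedure. {\em Scandinavian Journal of Statistics}, {\bf 6}, 65--70.

Ignatiadis, N. and Huber, W. (2021). Covariate powered cross-weighted multiple testing. {\em Journal of the Royal Statistical Society, Series B}, {\bf 83}, 720--751.

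Littlestone, N. and Warmuth, M.K. (1994). The weighted majority algorithm. {\em Information and Computation}, {\bf 108}, 212--261.

Nissim, K., Raskhodnikova, S. and Smith, A. (2007). Smooth sensitivity and sampling in private data analysis. {\em ACM Symposium on Theory of Computing}.

Oh, S. (2026). Certifying a sufficient Gaussian dependence regime for learned weighted FDR control. arXiv:2611.33892.

Roeder, K., Devlin, B. and Wasserman, L. (2007). Improving power in genome-wide association studies: weights tip the scale. {\em Genetic Epidemiology}, {\bf 31}, 741--747.

Roeder, K. and Wasserman, L. (2009). Genome-wide significance levels and weighted hypothesis testing. {\em Statistical Science}, {\bf 24}, 398--413.

Rubin, D., Dudoit, S. and van der Laan, M. (2006). A method to increase the power of multiple testing procedures through sample splitting. {\em Statistical Applications in Genetics and Molecular Biology}, {\bf 5}, Article 19.

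Spj{\o}tvoll, E. (1972). On the optimality of some multiple comparison procedures. {\em The Annals of Mathematical Statistics}, {\bf 43}, 398--411.

Sudakov, V.N. and Tsirelson, B.S. (1978). Extremal properties of half-spaces for spherically invariant measures. {\em Journal of Soviet Mathematics}, {\bf 9}, 9--18.

Wasserman, L. and Roeder, K. (2006). Weighted hypothesis testing. arXiv:math/0604172.

Westfall, P.H., Kropf, S. and Finos, L. (2004). Weighted FWE-controlling methods in high-dimensional situations. {\em IMS Lecture Notes Monograph Series}, {\bf 47}, 143--154.

Zhou, H., Zhang, X. and Chen, J. (2021). Covariate adaptive familywise error rate control for genome-wide association studies. {\em Biometrika}, {\bf 108}, 915--931.

Zrnic, T. and Fithian, W. (2024). Locally simultaneous inference. {\em The Annals of Statistics}, {\bf 52}, 1227--1253.

\endgroup

\end{document}
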